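\documentclass{article}
\usepackage[USenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\db}[1]{[\hspace{-0.2ex}[{#1}]\hspace{-0.2ex}]}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{A short proof of the Brauer tree theorem for profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Franquiz Flores and MacQuarrie that a block of a profinite group with cyclic defect group is a Brauer tree algebra. For defect group $\ZZ_p$, the structure of the block follows from an averaging argument over $k\db{t}$, without the theory of cyclic blocks of finite groups.
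\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. When a block of a finite group has a non-trivial cyclic defect group, its indecomposable projective modules can be read off from a tree, by a classical theorem due to Brauer, Dade, Janusz and Kupisch. Accounts may be found in \cite{Alp}, \cite{Lin}. Blocks of profinite groups also have defect groups \cite{FM1}, and here there is one further cyclic group to consider, namely the group $\ZZ_p$ of $p$-adic integers.

Franquiz Flores and MacQuarrie showed that a block of a profinite group with non-trivial cyclic defect group $D$ is again a Brauer tree algebra, and that the tree is a star when $D\iso\ZZ_p$ \cite[Theorems 4.3 and 5.2]{FM2}. They write the block as an inverse limit of finite cyclic blocks, apply the classical theorem to each, and follow radicals, socles, uniserial submodules and trees through the inverse system. A second proof for $\ZZ_p$ is contained in the classification by Eisele and MacQuarrie of the blocks with defect group $\ZZ_p^n$ \cite[Theorem 1.2]{EM}, a more general result that also holds over a discrete valuation ring. They pass to a virtually pro-$p$ group, extend two Morita reductions to profinite groups in order to make the defect group normal, and then describe the blocks with normal defect group by twisted group algebras.

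In this article we prove the theorem of Franquiz Flores and MacQuarrie (Theorem \ref{teo:main}) with neither inverse systems of modules nor Morita reductions. Burnside's transfer theorem lets us assume that $D$ is open (Lemmas \ref{lem:K} and \ref{lem:quotient}). If $D$ is finite then the group is now finite, and the assertion is the classical theorem, which we quote, as do the authors of \cite{FM2}. If $D\iso\ZZ_p$ then $k\db{D}$ is a discrete valuation ring, and averaging shows that finitely generated torsion-free modules in the block are projective (Lemma \ref{lem:averaging}). The radical of an indecomposable projective module is therefore indecomposable projective, and this gives the star (Proposition \ref{prop:cycle}). In this case the classical theorem is needed only afterwards, to compare the star with the Brauer trees of the finite quotients.

The ingredients have the following sources. The reduction to an open defect group is the cyclic case of \cite[Theorem 3.2]{EM}, and for finite defect groups it is due to MacQuarrie and Symonds (see \cite{MS} and \cite[\S 1]{EFM}); we prove the case we need from the definitions. The averaging argument is Higman's \cite{Hig}. The passage from projectivity to a chain of submodules is modeled on the theory of hereditary orders of Harada and Brumer (see \cite{Har}, \cite[\S 39]{Rei}). That projective modules are free over $k\db{D}$ is already used in \cite[Theorem 5.2]{FM2}, and that the block is hereditary is a final corollary of the classification there. The simplification comes from proving heredity first and deducing the classification from it.

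\section{Preliminaries}

Throughout, $G$ is a profinite group and $N\trianglelefteq_O G$ means that $N$ is an open normal subgroup. The completed group algebra is $k\db{G}=\varprojlim_{N\trianglelefteq_O G}k[G/N]$, with $k$ discrete. For a closed normal subgroup $K$ we write $\varphi_K:k\db{G}\to k\db{G/K}$ for the projection.

\subsection{Blocks and defect groups}

A \emph{block} of $G$ is an algebra $B=k\db{G}e$, with $e$ a primitive idempotent of the center of $k\db{G}$. For an open subgroup $H$, let $B^H$ be the set of elements of $B$ that commute with $H$, and for $a\in B^H$ put $\Tr_H^G(a)=\sum_{g\in G/H}gag^{-1}$. A \emph{defect group} of $B$ is a closed subgroup $D$ minimal subject to
\begin{equation}\label{eq:trace}
e\in\Tr_{DM}^G(B^{DM})\quad\text{for all }M\trianglelefteq_O G.
\end{equation}
Multiplication by $e$ shows that the condition is unchanged if $B^{DM}$ is replaced by $k\db{G}^{DM}$. Defect groups are pro-$p$ groups \cite[\S 5]{FM1}, so a (topologically) cyclic defect group is a finite cyclic $p$-group or is isomorphic to $\ZZ_p$. For $N\trianglelefteq_O G$ we put $B_N=\varphi_N(B)$, a direct factor of $k[G/N]$.

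\subsection{Modules}

Modules are pseudocompact left modules, that is, inverse limits of discrete finite dimensional ones. The radical $\Rad(U)$ is the intersection of the maximal open submodules of $U$, the \emph{top} is $U/\Rad(U)$, and the socle $\Soc(U)$ is the closure of the sum of the simple submodules. We use the basic facts about projective covers \cite[IV, \S 3]{Gab}. Each simple $B$-module $S$ is finite dimensional and has a projective cover $P_S$, which is a summand of $B$ with top $S$. Every proper closed submodule of $P_S$ lies in $\Rad(P_S)$. The $P_S$ are precisely the indecomposable projective modules, and $B$ is a direct product of such modules.

For $N\trianglelefteq_O G$, let $U_N$ be the largest quotient of $U$ on which $N$ acts trivially. If $P=k\db{G}f$ for an idempotent $f$, then $P_N\iso k[G/N]\varphi_N(f)$ is a projective $k[G/N]$-module. A finitely generated module $U$ is \emph{pro-uniserial} if every $U_N$ is uniserial. This is certainly so if the closed submodules of $U$ form a chain.

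\subsection{Two facts about finite groups}

Let $X$ be a finite group.
\begin{itemize}
\item[(F1)] (Burnside, \cite[Theorem 7.4.3]{Gor}.) If a Sylow $p$-subgroup of $X$ is centralized by its normalizer, then $X$ has a normal $p'$-subgroup of $p$-power index.
\item[(F2)] (\cite[\S 6]{Alp}.) The socle of an indecomposable projective $kX$-module is isomorphic to its top.
\end{itemize}

\section{The structure of blocks with cyclic defect group}

From now on $B=k\db{G}e$ is a block with cyclic defect group $D$. As in \cite{FM2}, we suppose that $D\neq1$.

\subsection{Reduction to an open defect group}

\begin{lem}\label{lem:K}
There is a closed normal pro-$p'$ subgroup $K$ of $G$ such that $\varphi_K(e)\neq0$ and $DK$ is open.
\end{lem}

\begin{proof}
Choose $N\trianglelefteq_O G$ so small that $\varphi_N(e)\neq0$ and $D\not\leq N$. Let $K$ be the intersection of the open normal subgroups of $N$ of $p$-power index. Then $K$ is closed and normal in $G$, $\varphi_K(e)\neq0$, and $DN/K$ is a pro-$p$ group.

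Take $M\trianglelefteq_O G$ with $M\leq N$, and write $e=\Tr_{DM}^G(a)$. As $\varphi_N(a)$ commutes with $DN/N$,
$$0\neq\varphi_N(e)=|DN:DM|\cdot\Tr_{DN/N}^{G/N}(\varphi_N(a)).$$
So $p$ does not divide $|DN:DM|$, and $C=DM/M$ is a Sylow $p$-subgroup of $X=DN/M$. The index $|DN:DKM|$ is a power of $p$ dividing $|DN:DM|$, hence is $1$. Intersecting over all $M$, we find that $DK=DN$ is open.

An element $x$ of the normalizer of $C$ in $X$ acts on the cyclic group $C$ by $c\mapsto c^r$ for some $r$. The projection $X\to DN/N$ maps $C$ onto the non-trivial abelian $p$-group $DN/N$, so $r\equiv1\pmod p$, and the automorphism has $p$-power order. Its order is also prime to $p$, because $C$ is an abelian Sylow $p$-subgroup. Hence $x$ centralizes $C$. By (F1), $X$ has a normal $p'$-subgroup $L/M$ of $p$-power index. Then $K\leq L\cap N$, so $KM/M$ is a $p'$-group. As $M$ was arbitrary, $K$ is pro-$p'$.
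\end{proof}

The next lemma is standard; we follow \cite[Proposition 2.7 and Theorem 3.2]{EM}.

\begin{lem}\label{lem:quotient}
Let $K$ be a closed normal pro-$p'$ subgroup of $G$ with $\varphi_K(e)\neq0$. Then $\varphi_K$ maps $B$ isomorphically onto a block of $G/K$ with defect group $DK/K\iso D$.
\end{lem}

\begin{proof}
For $M\trianglelefteq_O G$, the average $\varepsilon_M$ of the elements of $KM/M$ is a central idempotent of $k[G/M]$, and the projection restricts to an isomorphism $k[G/M]\varepsilon_M\to k[G/KM]$. The $\varepsilon_M$ are compatible, so they define a central idempotent $\varepsilon$ of $k\db{G}$ such that $\varphi_K$ restricts to an isomorphism of topological algebras $k\db{G}\varepsilon\to k\db{G/K}$. Now $\varphi_K(e\varepsilon)=\varphi_K(e)\neq0$, so $e\varepsilon=e$ by primitivity. Thus $B$ is mapped isomorphically onto a block.

In particular $K$ commutes with $B$. For a closed subgroup $E\leq D$ we therefore have $B^{EM}=B^{EMK}$, and on this space $\Tr_{EM}^G=|EMK:EM|\cdot\Tr_{EMK}^G$, where the index is prime to $p$. So $E$ satisfies (\ref{eq:trace}) in $G$ if and only if $EK/K$ does in $G/K$. Since $D\cap K=1$, the minimality of $D$ gives that of $DK/K$.
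\end{proof}

\subsection{Projective modules when the defect group is infinite}

In this subsection $D\iso\ZZ_p$. Our goal, Proposition \ref{prop:cycle}, concerns only the topological algebra $B$, so by Lemmas \ref{lem:K} and \ref{lem:quotient} we may assume for the rest of the subsection that $D$ is open in $G$.

Let $d$ be a generator of $D$ and $t=d-1$. Then $R=k\db{D}=k\db{t}$ is a complete discrete valuation ring, and $k\db{G}\iso R^{|G:D|}$ as a topological left $R$-module. Consequently a finitely generated $B$-module is finitely generated over $R$ and has the $t$-adic topology. All its submodules are closed and finitely generated, and all $R$-linear maps between such modules are continuous. The words \emph{torsion} and \emph{rank} will refer to $R$. The module $B$ is torsion-free of finite rank, so it is a finite direct sum of indecomposable projectives, each of infinite dimension. In particular, the set $\mathcal{S}$ of isomorphism classes of simple $B$-modules is finite.

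The torsion elements of a finitely generated $B$-module form a $B$-submodule. Indeed, choose $Z\trianglelefteq_O G$ inside $D$. It is generated by $d^q$ for some power $q$ of $p$. Since $d^q-1=t^q$, we have $t^qk\db{G}=\ker\varphi_Z=k\db{G}t^q$, so the elements killed by a given power of $t^q$ form a submodule.

\begin{lem}\label{lem:averaging}
Every finitely generated torsion-free $B$-module $V$ is projective.
\end{lem}

\begin{proof}
Taking $M=Z$ in (\ref{eq:trace}), write $e=\Tr_D^G(a)$ with $a\in B^D$. Let $\pi:B^r\to V$ be a surjection of $B$-modules. As $V$ is free over $R$, there is an $R$-linear section $\sigma$ of $\pi$. Put
$$\tau(v)=\sum_{g\in G/D}ga\,\sigma(g^{-1}v)\qquad(v\in V).$$
Each term depends only on the coset $gD$, so $\tau$ commutes with $G$. Being continuous and $k$-linear, it is a homomorphism of $B$-modules. It splits $\pi$, because $\pi\tau(v)=\Tr_D^G(a)v=ev=v$.
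\end{proof}

\begin{lem}\label{lem:submodules}
Let $P$ be an indecomposable projective $B$-module. Every non-zero submodule $L$ of $P$ has finite codimension and is indecomposable projective.
\end{lem}

\begin{proof}
The quotient of $P/L$ by its torsion submodule is projective by Lemma \ref{lem:averaging}. It is a proper quotient of the indecomposable module $P$, so it is zero. Thus $P/L$ is torsion, and so finite dimensional. This shows that all non-zero submodules of $P$ have the same positive rank, so $L$ cannot be a direct sum of two of them. Finally, $L$ is projective by Lemma \ref{lem:averaging}.
\end{proof}

\begin{prop}\label{prop:cycle}
A block $B$ with defect group $\ZZ_p$ has a finite number $n$ of simple modules. They can be labeled $S_i$ $(i\in\ZZ/n\ZZ)$ so that their projective covers $P_i$ satisfy
$$\Rad(P_i)\iso P_{i+1}.$$
The non-zero submodules of $P_i$ are precisely the modules $\Rad^j(P_i)\iso P_{i+j}$ for $j\geq0$.
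\end{prop}

\begin{proof}
For $S\in\mathcal{S}$ we have $\Rad(P_S)\neq0$, as $P_S$ has infinite dimension. By Lemma \ref{lem:submodules} there is thus a map $\rho:\mathcal{S}\to\mathcal{S}$ with $\Rad(P_S)\iso P_{\rho(S)}$, and then $\Rad^j(P_S)\iso P_{\rho^j(S)}$ for all $j$. A non-zero submodule $L$ of $P_S$ has finite codimension, so there is a largest $j$ with $L\subseteq\Rad^j(P_S)$. Equality holds, since every proper submodule of $\Rad^j(P_S)$ lies in $\Rad^{j+1}(P_S)$. It remains to see that $\rho$ is a permutation with one orbit.

Given $S$, choose $N\trianglelefteq_O G$ acting trivially on $P_S/\Rad^2(P_S)$. Then $(P_S)_N=P_S/\Rad^l(P_S)$ for some $l\geq2$. This is a uniserial projective $k[G/N]$-module with top $S$ and socle $\rho^{l-1}(S)$, so $S=\rho^{l-1}(S)$ by (F2). Hence $\rho$ is surjective, and so is a permutation of the finite set $\mathcal{S}$.

The image of a non-zero homomorphism $P_S\to P_T$ is some $\Rad^j(P_T)$ and has top $S$, so $S=\rho^j(T)$. Write $B$ as a direct sum of indecomposable projectives and collect the summands according to the orbits of $\rho$. We obtain one non-zero left ideal for each orbit, with no non-zero homomorphisms between distinct ones. Each is therefore preserved by right multiplication, and so is a two-sided ideal. As $B$ is a block, there is only one orbit.
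\end{proof}

\section{Brauer tree algebras}

A \emph{Brauer tree} is a finite tree with at least one edge, together with a cyclic permutation $\gamma_v$ of the $s(v)$ edges at each vertex $v$, and an \emph{exceptional vertex} with a \emph{multiplicity} $m\in\{1,2,\ldots\}\cup\{\infty\}$. Put $m(v)=m$ if $v$ is exceptional and $m(v)=1$ otherwise; when $m=1$ the choice of exceptional vertex plays no role. The tree is a \emph{star} if the exceptional vertex lies on every edge. The following definition collects the six properties of \cite[Theorem 4.3]{FM2}, with the fourth and fifth combined.

\begin{defi}\label{def:tree}
The block $B$ is a \emph{Brauer tree algebra} for the Brauer tree $\Gamma$ if the following hold.
\begin{enumerate}
\item The edges of $\Gamma$ are labeled bijectively by the simple $B$-modules.
\item $\Soc(P_S)=0$ if the edge $S$ has an end $v$ with $m(v)=\infty$, and $\Soc(P_S)\iso S$ if not.
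\item If $S$ has ends $v$ and $w$, then $\Rad(P_S)/\Soc(P_S)\iso U^v(S)\oplus U^w(S)$, where each summand is pro-uniserial or zero.
\item The length of $U^v(S)$ is $m(v)s(v)-1$, which is read as $\infty$ if $m(v)=\infty$.
\item $\Rad^j(U^v(S))/\Rad^{j+1}(U^v(S))\iso\gamma_v^{j+1}(S)$ for $0\leq j<m(v)s(v)-1$.
\end{enumerate}
\end{defi}

In these terms the classical theorem reads as follows.

\begin{teo}[{\cite[\S 11.1]{Lin}, \cite[Theorem 5.10.37]{Zim}}]\label{teo:classical}
A block of a finite group with non-trivial cyclic defect group $D$ and $n$ simple modules is a Brauer tree algebra for a tree of multiplicity $(|D|-1)/n$, called the Brauer tree of the block.
\end{teo}

We return to an arbitrary profinite group $G$, in which $D$ need not be open. The next result comprises Theorems 4.3, 4.4 and 5.2 of \cite{FM2}. The tree is defined there by means of the finite quotients of $B$, and Part 3 says that ours is the same tree.

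\begin{teo}\label{teo:main}
A block $B$ of a profinite group $G$ with non-trivial cyclic defect group $D$ has a finite number $n$ of simple modules, and is a Brauer tree algebra for a tree $\Gamma(B)$ with the following properties.
\begin{enumerate}
\item If $D$ is finite, then $B$ is finite dimensional and $\Gamma(B)$ has multiplicity $(|D|-1)/n$.
\item If $D\iso\ZZ_p$, then $B$ is infinite dimensional and $\Gamma(B)$ is a star of multiplicity $\infty$.
\item For all sufficiently small $N\trianglelefteq_O G$, $B_N$ is a block of $G/N$ with non-trivial cyclic defect group and the same simple modules as $B$. Its Brauer tree is $\Gamma(B)$, apart from the value of the multiplicity.
\end{enumerate}
\end{teo}

\begin{proof}
Suppose that $D$ is finite. Then the subgroup $K$ of Lemma \ref{lem:K} is open, and Lemma \ref{lem:quotient} applies to every $N\trianglelefteq_O G$ contained in $K$. So $B\iso B_N$ is a block of the finite group $G/N$ with defect group isomorphic to $D$, and all the assertions follow from Theorem \ref{teo:classical}.

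Suppose that $D\iso\ZZ_p$, and use the notation of Proposition \ref{prop:cycle}. Let $\Gamma(B)$ be the star with exceptional vertex $v$ of multiplicity $\infty$, in which the edge $S_i$ joins $v$ to a vertex $w_i$ and $\gamma_v(S_i)=S_{i+1}$. The non-zero submodules of $P_i$ form an infinite descending chain with successive quotients $S_i,S_{i+1},S_{i+2},\ldots$. So $P_i$ has infinite dimension, $\Soc(P_i)=0$, and Definition \ref{def:tree} is satisfied with
$$U^v(S_i)=\Rad(P_i),\qquad U^{w_i}(S_i)=0.$$

For Part 3, let $N$ act trivially on each $P_i/\Rad^{n+2}(P_i)$. The simple $B_N$-modules are then the $S_i$, and the projective cover $(P_i)_N$ of $S_i$ is uniserial of length at least $n+2$, with factors $S_i,S_{i+1},\ldots$. All the simple modules occur in it, so $B_N$ is a block. By (\ref{eq:trace}) this block has a defect group inside $DN/N$, non-trivial since $B_N$ is not semisimple. So Theorem \ref{teo:classical} applies. The module $\Rad((P_i)_N)/\Soc((P_i)_N)$ is uniserial, hence is $U^x(S_i)$ for one end $x$ of the edge $S_i$ in the tree of $B_N$. It has $S_{i+n}=S_i$ as a composition factor, which by Conditions 4 and 5 forces $m(x)>1$. Its top is $S_{i+1}$, so $\gamma_x(S_i)=S_{i+1}$. Thus the tree of $B_N$ is a star with the same cyclic ordering as $\Gamma(B)$.
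\end{proof}

\section{Consequences for defect group $\ZZ_p$}

The remaining conclusions of \cite{FM2} also follow directly from Proposition \ref{prop:cycle}, and so do not depend on Theorem \ref{teo:classical}.

\begin{cor}[{cf.\ \cite[Corollary 5.3]{FM2}}]
A block $B$ with defect group $\ZZ_p$ and $n$ simple modules has pro-uniserial indecomposable projective modules, has global dimension $1$, and is Morita equivalent to the completed path algebra of an oriented cycle with $n$ vertices.
\end{cor}

\begin{proof}
The submodules of $P_i$ form a chain. Each simple module has a non-split resolution
$$0\to P_{i+1}\xrightarrow{\alpha_i}P_i\to S_i\to0,$$
and the global dimension of a pseudocompact algebra is the supremum of the projective dimensions of its simple modules \cite[\S 3]{Bru}. This proves the first two claims.

The $\alpha_i$ are the arrows of an oriented cycle $Q$, and the path $\alpha_i\alpha_{i+1}\cdots\alpha_{i+l-1}$ maps $P_{i+l}$ isomorphically onto $\Rad^l(P_i)$. By Schur's Lemma, a homomorphism $P_j\to\Rad^l(P_i)$ is congruent modulo $\Rad^{l+1}(P_i)$ to a unique scalar multiple of this path if $j=i+l$ in $\ZZ/n\ZZ$, and to zero otherwise. Since $P_i=\varprojlim_lP_i/\Rad^l(P_i)$, successive approximation identifies $\Hom_B(P_j,P_i)$ with the space of formal linear combinations, possibly infinite, of the paths from $j$ to $i$. Hence $\End_B(\bigoplus_iP_i)\iso k\db{Q}$. As $\bigoplus_iP_i$ is a finitely generated projective generator and $Q$ is isomorphic to its opposite, $B$ is Morita equivalent to $k\db{Q}$.
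\end{proof}

\begin{thebibliography}{99}

\bibitem{Alp} J.~L. Alperin. \emph{Local representation theory}. Cambridge University Press, 1986.

\bibitem{Bru} A.~Brumer. Pseudocompact algebras, profinite groups and class formations. \emph{J. Algebra}, 4:442--470, 1966.

\bibitem{EFM} F.~Eisele, R.~J. Franquiz Flores, and J.~W. MacQuarrie. Block pro-fusion systems for profinite groups and blocks with infinite dihedral defect groups. arXiv:2504.09286, 2025.

\bibitem{EM} F.~Eisele and J.~W. MacQuarrie. Finiteness properties of profinite blocks and blocks with defect group $\ZZ_p^n$. arXiv:2609.32587, 2026.

\bibitem{FM1} R.~J. Franquiz Flores and J.~W. MacQuarrie. Block theory and Brauer's first main theorem for profinite groups. arXiv:2105.10964, 2021.

\bibitem{FM2} R.~J. Franquiz Flores and J.~W. MacQuarrie. Blocks of profinite groups with cyclic defect group. arXiv:2107.02873, 2021.

\bibitem{Gab} P.~Gabriel. Des cat\'egories ab\'eliennes. \emph{Bull. Soc. Math. France}, 90:323--448, 1962.

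\bibitem{Gor} D.~Gorenstein. \emph{Finite groups}. Chelsea, second edition, 1980.

\bibitem{Har} M.~Harada. Hereditary orders. \emph{Trans. Amer. Math. Soc.}, 107:273--290, 1963.

\bibitem{Hig} D.~G. Higman. Modules with a group of operators. \emph{Duke Math. J.}, 21:369--376, 1954.

\bibitem{Lin} M.~Linckelmann. \emph{The block theory of finite group algebras, Volume II}. Cambridge University Press, 2018.

\bibitem{MS} J.~W. MacQuarrie and P.~Symonds. Blocks of profinite group algebras and the extended Brauer correspondence. arXiv:2611.29667, 2026.

\bibitem{Rei} I.~Reiner. \emph{Maximal orders}. Academic Press, 1975.

\bibitem{Zim} A.~Zimmermann. \emph{Representation theory: a homological algebra point of view}. Springer, 2014.

\end{thebibliography}

\end{document}
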